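\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\newcommand{\ol}{\overline}
\newcommand{\lng}{\mathsf{L}}
\def\dd{\hbox{-}}
\newcounter{tbox}
\newcommand{\sta}[1]{\par\addvspace{0.5\baselineskip}\refstepcounter{tbox}%
\noindent(\thetbox)\ {\em #1}\par\addvspace{0.3\baselineskip}}

\title{Perfect graph sandwiches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given graphs $G_1\subseteq G_2$ on the same vertex set, is there a perfect graph between them? In 1995, Golumbic, Kaplan and Shamir asked for the complexity of this \emph{perfect sandwich problem}. We prove that it is NP-complete. In fact, for every $t\geq 2$, it is NP-hard to tell whether some graph between $G_1$ and $G_2$ is the line graph of a bipartite graph, or every graph between them has an induced cycle of length $2t+1$. We deduce that recognizing probe perfect graphs is NP-complete, which refutes a conjecture of Chang, Kloks, Kratsch, Liu and Peng unless $\mathrm{P}=\mathrm{NP}$. We also prove that making an $n$-vertex graph perfect by adding, deleting or editing $k$ edges is W[1]-hard, even under the promise that either $k$ changes suffice or $n^{1-\varepsilon}$ changes do not.
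\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and Motivation}

We study perfect graphs whose edges are only partly specified. A graph is \emph{perfect} if, in each of its induced subgraphs, the chromatic number equals the clique number. A \emph{sandwich instance} is a pair $(G_1,G_2)$ of graphs on the same vertex set with $E(G_1)\subseteq E(G_2)$. A \emph{sandwich} for this instance is a graph $G$ on that vertex set with
$$E(G_1)\subseteq E(G)\subseteq E(G_2).$$
The \emph{sandwich problem} for a class $\mathcal{C}$ asks whether a given instance has a sandwich in $\mathcal{C}$. When $G_1=G_2$, this is the recognition problem for $\mathcal{C}$.

Golumbic, Kaplan and Shamir \cite{GKS} classified the sandwich problem for many subclasses of perfect graphs, and left the following open.

\begin{question}[Golumbic, Kaplan, Shamir \cite{GKS}]\label{q:GKS}
What is the complexity of the sandwich problem for perfect graphs?
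\end{question}

Since then, perfect graphs have been characterized as the graphs with no odd hole and no odd antihole \cite{SPGT}, and a polynomial-time recognition algorithm has been found \cite{CCLSV}. One can also decide in polynomial time whether there is an \emph{imperfect} sandwich \cite{CFS}.Work on Question~\ref{q:GKS} has approached it from two sides. Dantas, de Figueiredo, da Silva and Teixeira \cite{DFST} proved that the sandwich problem is NP-complete for graphs with no hole of one given length. The closest result for a superclass of perfect graphs is the following.

\begin{theorem}[Cameron, Chaniotis, de Figueiredo, Spirkl \cite{CCFS}]\label{thm:CCFS}
The sandwich problem for graphs with no odd hole is NP-hard.
\end{theorem}

For subclasses, the closest results come from constraint satisfaction.

\begin{theorem}[Bodirsky, Guzm\'an-Pro \cite{BG}]\label{thm:BG}
The sandwich problem is NP-complete for line graphs of bipartite multigraphs, and for $K_4$-free perfect graphs.
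\end{theorem}

Hardness of the sandwich problem does not in general pass to subclasses or to superclasses, so neither theorem answers Question~\ref{q:GKS}. We know of no later resolution.

Two related problems will also concern us. A graph $G$ is \emph{probe perfect} if it has a stable set $S$ such that $G$ can be made perfect by adding edges with both ends in $S$. In the \emph{partitioned} recognition problem, $S$ is part of the input; this is a special case of the sandwich problem.

\begin{conjecture}[Chang, Kloks, Kratsch, Liu, Peng \cite{CKKLP}]\label{conj:probe}
Probe perfect graphs can be recognized in polynomial time.
\end{conjecture}

The problems \emph{perfect completion}, \emph{perfect deletion} and \emph{perfect editing} ask whether a graph can be made perfect by, respectively, adding, deleting, or adding and deleting at most $k$ edges in total. Natanzon, Shamir and Sharan \cite{NSS} proved all three NP-hard. With $k$ as the parameter, edge modification is fixed-parameter tractable for every class defined by finitely many forbidden induced subgraphs \cite{Cai}, whereas deleting $k$ \emph{vertices} to obtain a perfect graph is W[2]-hard \cite{HHJKV}. To our knowledge, the parameterized complexity of the three edge problems has not been determined.

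\subsection{Our take}

Our starting point is induced saturation. Behrens et al.\ \cite{Behrens} showed that the line graph of $K_{t+1,t+1}$ has no induced $(2t+1)$-cycle for $t\geq 2$, but acquires one when any edge is added or deleted. Fan, Hajebi, Hajebi and Spirkl \cite{FHHS} use line graphs systematically in this way (see Section~5 and the appendix of their paper). Their host graph avoids $H$ for a global reason: it is a line graph of a kind that $H$ is not. At the same time, each of its edges has a small local witness, which becomes a copy of $H$ when the edge is deleted.

These two features are what a reduction for Question~\ref{q:GKS} needs. The global reason excludes all odd holes and antiholes from the intended sandwiches, and the local witnesses constrain all other sandwiches. We take a whole family of hosts, one for each assignment of colors to the vertices of a graph, and record the adjacencies on which they agree. Enough witnesses survive to recover a coloring. This yields the first outcome below, and from it the second. The third needs an additional construction.

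\begin{theorem}\label{thm:main}
The following hold.
\begin{enumerate}[{\rm (a)}]
\item\label{main:a} The sandwich problem for perfect graphs is NP-complete.
\item\label{main:b} Recognizing probe perfect graphs is NP-complete, in both the partitioned and the unpartitioned version.
\item\label{main:c} Perfect completion, perfect deletion and perfect editing are {\rm W[1]}-hard parameterized by $k$.
\end{enumerate}
\end{theorem}

Thus Question~\ref{q:GKS} is settled, and Conjecture~\ref{conj:probe} is false unless $\mathrm{P}=\mathrm{NP}$.

We prove more than outcomes \ref{main:a} and \ref{main:c}. Outcome \ref{main:a} extends to NP-hardness for every class that contains all line graphs of bipartite graphs and excludes odd holes of some fixed length (Corollary~\ref{cor:between}). This includes Theorem~\ref{thm:CCFS} and the hardness in the first half of Theorem~\ref{thm:BG}. Outcome \ref{main:c} holds with a gap between $k$ and $n^{1-\varepsilon}$, and with a nearly tight lower bound on the running time (Theorem~\ref{thm:gap}).

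Section~\ref{sec:prelim} collects the definitions and known results that we need. Outcomes \ref{main:a}, \ref{main:b} and \ref{main:c} are proved in Sections~\ref{sec:line}, \ref{sec:locks} and \ref{sec:markers}, respectively.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs}

All graphs are finite and simple. The complement of $G$ is $\ol{G}$, and $G[X]$ is the subgraph induced by $X$. Two disjoint sets of vertices are \emph{complete} to each other if all edges between them are present, and \emph{anticomplete} if none is. A \emph{hole} is an induced cycle of length at least four, and an \emph{antihole} of $G$ is a hole of $\ol{G}$. To \emph{flip} a pair of vertices is to turn it from an edge into a non-edge, or vice versa. The \emph{line graph} $\lng(F)$ has vertex set $E(F)$, with two edges of $F$ adjacent when they have a common end.

In a sandwich instance $(G_1,G_2)$, a pair of vertices is \emph{forced} if it is an edge of $G_1$, \emph{forbidden} if it is a non-edge of $G_2$, and \emph{optional} otherwise.

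\subsection{Perfect graphs}

We need the following two theorems.

\begin{theorem}[Chudnovsky, Robertson, Seymour, Thomas \cite{SPGT}]\label{thm:SPGT}
A graph is perfect if and only if it has no odd hole and no odd antihole.
\end{theorem}

\begin{theorem}[Chudnovsky, Cornu\'ejols, Liu, Seymour, Vu\v{s}kovi\'c \cite{CCLSV}]\label{thm:recog}
There is a polynomial-time algorithm to decide whether a graph has an odd hole or an odd antihole.
\end{theorem}

Together, they show that the problems in Theorem~\ref{thm:main}\ref{main:a} and \ref{main:b} belong to NP.

We also use some classical facts (see \cite{Golumbic}); the first is due to K\H{o}nig and the second to Lov\'asz.

\begin{lemma}\label{lem:classical}
The following hold.
\begin{enumerate}[{\rm (a)}]
\item\label{cl:a} Bipartite graphs and their line graphs are perfect.
\item\label{cl:b} Perfection is preserved by taking complements, and by replacing a vertex with two adjacent vertices that have the same other neighbors as the old one.
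\item\label{cl:c} Let $V(G)=X\cup Y$, where $X\cap Y$ is a (possibly empty) clique and $X\setminus Y$ is anticomplete to $Y\setminus X$. If $G[X]$ and $G[Y]$ are perfect, then so is $G$.
\end{enumerate}
\end{lemma}

We call the operation in \ref{cl:c} \emph{gluing along a clique}. For example, the $5$-cycle with one chord is perfect, as it arises by gluing a triangle and a $4$-cycle along an edge.

\subsection{Hard problems}

Deciding whether a graph is $3$-colorable is NP-complete \cite{GJ}.

An instance of \emph{partitioned subgraph isomorphism} consists of a graph $K$ with no isolated vertex, a graph $\Gamma$, and a partition $(V_c:c\in V(K))$ of $V(\Gamma)$. A \emph{solution} is a choice of $v_c\in V_c$ for each $c\in V(K)$ such that $v_cv_d\in E(\Gamma)$ whenever $cd\in E(K)$. The clique problem reduces to the case where $K$ is complete and each $V_c$ is a copy of the input vertex set. This gives the first sentence of the next theorem (see \cite{book}). The second is due to Marx \cite{Marx}.

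\begin{theorem}\label{thm:PSI}
Partitioned subgraph isomorphism is NP-hard, and {\rm W[1]}-hard parameterized by $q=|E(K)|$. Assuming the Exponential Time Hypothesis, it cannot be solved in time $\phi(q)\,|V(\Gamma)|^{o(q/\log q)}$ for any computable function $\phi$.
\end{theorem}

\section{Line graphs}\label{sec:line}

This section proves Theorem~\ref{thm:main}\ref{main:a}, in the following stronger form.

\begin{theorem}\label{thm:promise}
For every integer $t\geq 2$, there is a polynomial-time algorithm that, given a graph $\Gamma$, constructs a sandwich instance such that:
\begin{enumerate}[{\rm (a)}]
\item if $\Gamma$ is $3$-colorable, then some sandwich is the line graph of a bipartite graph; and
\item if $\Gamma$ is not $3$-colorable, then every sandwich has a hole of length $2t+1$.
\end{enumerate}
\end{theorem}

\begin{proof}
For every map $f:V(\Gamma)\to\{1,2,3\}$, proper or not, we construct a graph $F_f$ with labeled edges.

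Begin with three vertices $r_1,r_2,r_3$, called \emph{rows}, and with three vertices $c_v^1,c_v^2,c_v^3$, called \emph{columns}, for each $v\in V(\Gamma)$. For each $v$, add the edges $p_v^i=r_ic_v^i$ for $i\in\{1,2,3\}$, and two further edges $y_v$ and $w_v$ as follows:
$$
\begin{array}{c|cc}
f(v) & y_v & w_v\\ \hline
1 & r_1c_v^2 & r_1c_v^3\\[2pt]
2 & r_2c_v^1 & r_2c_v^3\\[2pt]
3 & r_1c_v^2 & r_3c_v^2
\end{array}
$$
Observe that the row of $w_v$ is $r_{f(v)}$. Next, add two vertices $o,o'$ and the following paths, whose interiors are new and pairwise disjoint.
\begin{itemize}
\item For each $i\in\{1,2,3\}$, a path $A_i$ of length $t-1$ from $o$ to $r_i$. Its last edge is labeled $a_i$.
\item For each $v\in V(\Gamma)$, a path $X_v$ of length $t-1$ from $o'$ to the column of $w_v$. Its last edge is labeled $x_v$.
\end{itemize}
Every other edge is labeled by the name of its path and its position on that path.

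The graph $F_f$ is simple. It is bipartite with the rows on one side and the columns on the other, because the paths from $o$ have equal lengths and end at rows, and the paths from $o'$ have equal lengths and end at columns. The set $V$ of edge labels does not depend on $f$, so all the graphs $\lng(F_f)$ have vertex set $V$.

Define a sandwich instance on $V$ as follows.
\begin{itemize}
\item A pair is forced if it is an edge of $\lng(F_f)$ for every $f$.
\item A pair is forbidden if it is a non-edge of $\lng(F_f)$ for every $f$, or if it is $w_uw_v$ for some $uv\in E(\Gamma)$.
\end{itemize}
For distinct $u,v$, the pair $w_uw_v$ is an edge of $\lng(F_f)$ exactly when $f(u)=f(v)$. Hence no pair is both forced and forbidden, and $\lng(F_f)$ is a sandwich whenever $f$ is a proper coloring. This proves (a). The adjacency of two labels depends on at most two values of $f$, so the instance can be constructed in polynomial time.

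For (b), let $G$ be a sandwich with no hole of length $2t+1$. We will show that $\Gamma$ is $3$-colorable. The following statements hold in every $\lng(F_f)$, by inspection of the construction, and therefore they hold in $G$.
\begin{itemize}
\item For $i\neq j$, the edges of $A_i\cup A_j$ induce a path $P_{ij}$ on $2t-2$ vertices with ends $a_i,a_j$. For $u\neq v$, the edges of $X_u\cup X_v$ induce a path $Q_{uv}$ on $2t-2$ vertices with ends $x_u,x_v$.
\item Each $P_{ij}$ is anticomplete to each $Q_{uv}$. No interior vertex of these paths is adjacent to a vertex of the form $p_v^i$, $y_v$ or $w_v$.
\item The vertices $p_v^1,p_v^2,p_v^3$ are pairwise non-adjacent, and $p_v^i$ is adjacent to $a_j$ if and only if $i=j$.
\item The vertex $y_v$ is adjacent to $p_v^1$ and $p_v^2$, and non-adjacent to $p_v^3$ and $a_3$.
\item The vertex $w_v$ is adjacent to $y_v$ and $p_v^3$, and it is adjacent to $x_u$ if and only if $u=v$.
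\end{itemize}
We claim that:

\sta{\label{st:y}For every $v\in V(\Gamma)$, the vertex $y_v$ is adjacent in $G$ to $a_1$ or $a_2$.}

Otherwise,
$$y_v\dd p_v^1\dd a_1\dd P_{12}\dd a_2\dd p_v^2\dd y_v$$
is a hole of length $2t+1$. This proves \eqref{st:y}.

\sta{\label{st:w}For every $v\in V(\Gamma)$, the vertex $w_v$ is adjacent in $G$ to one of $a_1,a_2,a_3$.}

By \eqref{st:y}, there exists $i\in\{1,2\}$ such that $y_v$ is adjacent to $a_i$. If $w_v$ is adjacent to neither $a_i$ nor $a_3$, then
$$w_v\dd y_v\dd a_i\dd P_{i3}\dd a_3\dd p_v^3\dd w_v$$
is a hole of length $2t+1$. This proves \eqref{st:w}.

\sta{\label{st:proper}If $uv\in E(\Gamma)$, then none of $a_1,a_2,a_3$ is adjacent in $G$ to both $w_u$ and $w_v$.}

Suppose that $a_i$ is adjacent to both. Since the pair $w_uw_v$ is forbidden,
$$a_i\dd w_u\dd x_u\dd Q_{uv}\dd x_v\dd w_v\dd a_i$$
is a hole of length $2t+1$, a contradiction. This proves \eqref{st:proper}.
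\medskip

By \eqref{st:w}, we may give each $v\in V(\Gamma)$ a color $i$ such that $w_v$ is adjacent to $a_i$ in $G$. By \eqref{st:proper}, this is a proper $3$-coloring of $\Gamma$. Theorem~\ref{thm:promise} follows.
\end{proof}

\begin{corollary}\label{cor:between}
Let $t\geq 2$, and let $\mathcal{C}$ be a class that contains all line graphs of bipartite graphs and contains no graph with a hole of length $2t+1$. Then the sandwich problem for $\mathcal{C}$ is NP-hard.
\end{corollary}

\begin{proof}
The instance given by Theorem~\ref{thm:promise} has a sandwich in $\mathcal{C}$ if and only if $\Gamma$ is $3$-colorable.
\end{proof}

By Lemma~\ref{lem:classical}\ref{cl:a}, the corollary applies to the class of perfect graphs. This proves Theorem~\ref{thm:main}\ref{main:a}.

\section{Locks}\label{sec:locks}

In this section we prove Theorem~\ref{thm:main}\ref{main:b}. The tool is a way of giving each non-optional pair its own witnesses without losing perfection. Gadgets of this kind appear as ``enforcers'' in \cite{CaiCai} and as ``fixing operations'' in \cite{Bonamy}. Bliznets et al.\ \cite{Bliznets} use many copies of such gadgets to pass from sandwich problems to inapproximability, as we will in Section~\ref{sec:markers}. To preserve perfection, we attach the gadgets for forbidden pairs in the complement.

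\begin{lemma}\label{lem:locks}
Let $(G_1,G_2)$ be a sandwich instance on a set $V$ of $\nu\geq 2$ vertices, and let $\ell\geq 1$ be an integer. In time polynomial in $\nu$ and $\ell$, one can construct a graph $G^*$ on at most $2\ell\nu^2$ vertices, with $G^*[V]=G_1$, such that:
\begin{enumerate}[{\rm (a)}]
\item\label{lock:a} for every perfect sandwich $G$, adding the edges of $E(G)\setminus E(G_1)$ to $G^*$ gives a perfect graph; and
\item\label{lock:b} for every non-optional pair $uv$ in $V$, there are $\ell$ pairwise disjoint $3$-subsets $Z$ of $V(G^*)\setminus V$ such that flipping $uv$ turns $G^*[Z\cup\{u,v\}]$ into a $5$-cycle.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $G_1$, and process the non-optional pairs in any order, each one $\ell$ times. To process $uv$, add a set $Z=\{\alpha,\beta,\gamma\}$ of three new vertices, called a \emph{lock}, as follows.
\begin{itemize}
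\item If $uv$ is forced, then among the pairs meeting $Z$ in the current graph, the edges are exactly $u\alpha,\alpha v,v\beta,\beta\gamma,\gamma u$.
\item If $uv$ is forbidden, then among the pairs meeting $Z$ in the current graph, the non-edges are exactly $u\alpha,\alpha v,v\beta,\beta\gamma,\gamma u$.
\end{itemize}
Let $G^*$ be the final graph. It has at most $\nu+3\ell\binom{\nu}{2}\leq 2\ell\nu^2$ vertices. No step changes the adjacency of two existing vertices, and the complement of a $5$-cycle is a $5$-cycle, so \ref{lock:b} holds.

The graph in \ref{lock:a} is obtained by carrying out the same steps starting from $G$. A step of the first kind glues a $5$-cycle with one chord to the current graph along the edge $uv$. A step of the second kind does the same in the complement. By Lemma~\ref{lem:classical}\ref{cl:b} and \ref{cl:c}, every step preserves perfection. Lemma~\ref{lem:locks} follows.
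\end{proof}

We can now deduce the result on probe graphs.

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{main:b}]
We reduce from the sandwich problem for perfect graphs. Let $(G_1,G_2)$ be an instance on a set $V$ of at least two vertices, and let $G^*$ be given by Lemma~\ref{lem:locks} with $\ell=1$. Obtain $J$ from $G^*$ by deleting all edges with both ends in $V$.

\sta{\label{st:part}There is a perfect sandwich if and only if $J$ can be made perfect by adding edges inside $V$.}

The ``only if'' part follows from Lemma~\ref{lem:locks}\ref{lock:a}. Conversely, let $J^+$ be a perfect graph obtained from $J$ by adding edges inside $V$. Then $J^+$ agrees with $G^*$ on every pair not contained in $V$. Since $J^+$ has no hole of length five, Lemma~\ref{lem:locks}\ref{lock:b} implies that it also agrees with $G^*$ on every non-optional pair in $V$. Hence $J^+[V]$ is a perfect sandwich. This proves \eqref{st:part}.
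\medskip

The partitioned version is therefore NP-hard. Now obtain $J'$ from $J$ by replacing each vertex outside $V$, in turn, with two adjacent copies as in Lemma~\ref{lem:classical}\ref{cl:b}.

\sta{\label{st:unpart}The graph $J'$ is probe perfect if and only if $J$ can be made perfect by adding edges inside $V$.}

The set $V$ is stable in $J'$, so the ``if'' part follows from Lemma~\ref{lem:classical}\ref{cl:b}. Conversely, suppose that adding edges inside a stable set $S$ of $J'$ gives a perfect graph. For each vertex of $J$ outside $V$, choose a copy that is not in $S$; this is possible because the two copies are adjacent. No added edge is incident with a chosen copy. Thus $V$ and the chosen copies induce a perfect graph that is obtained from $J$ by adding edges inside $V$. This proves \eqref{st:unpart}.
\medskip

By \eqref{st:part} and \eqref{st:unpart}, the unpartitioned version is NP-hard as well.
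\end{proof}

\section{Markers}\label{sec:markers}

It remains to prove Theorem~\ref{thm:main}\ref{main:c}. We prove the following strengthening.

\begin{theorem}\label{thm:gap}
Fix $\varepsilon\in(0,1/2)$. Consider the problem of distinguishing, given an $n$-vertex graph $G$ and an integer $k\leq n^{\varepsilon}$, between the following cases:
\begin{enumerate}[{\rm (a)}]
\item\label{gap:a} $G$ can be made perfect by adding at most $k$ edges;
\item\label{gap:b} every graph obtained from $G$ by flipping at most $n^{1-\varepsilon}$ pairs has an odd hole.
\end{enumerate}
This problem is NP-hard, and {\rm W[1]}-hard parameterized by $k$. Assuming the Exponential Time Hypothesis, it cannot be solved in time $\phi(k)\,n^{o(k/\log k)}$ for any computable function $\phi$.
\end{theorem}

An algorithm for perfect completion or perfect editing distinguishes the two cases. By Lemma~\ref{lem:classical}\ref{cl:b}, so does an algorithm for perfect deletion, applied to $\ol{G}$. Hence Theorem~\ref{thm:gap} implies Theorem~\ref{thm:main}\ref{main:c}. It also shows that none of the three problems has a polynomial-time approximation within a factor of $n^{1-2\varepsilon}$, unless $\mathrm{P}=\mathrm{NP}$. For comparison with the last assertion, exhaustive search solves all three in time $n^{2k+O(1)}$.

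The instances of Section~\ref{sec:line} do not suffice here, because their perfect sandwiches use many optional edges. We will instead build small gadgets that communicate through a common set of optional pairs, called \emph{markers}. The gadgets will be complete to one another, a device used for vertex deletion by Heggernes et al.\ \cite{HHJKV}. In their setting the common part is a stable set. In ours it acquires edges, and the next lemma gives conditions under which this does no harm.

\begin{lemma}\label{lem:join}
Let $G$ be a graph, let $U\subseteq V(G)$, and let $\mathcal{W}$ be a partition of $V(G)\setminus U$ into one or more sets that are pairwise complete. Assume that:
\begin{enumerate}[{\rm (a)}]
\item\label{join:a} $G[U]$ has maximum degree at most one;
\item\label{join:b} $G[U\cup W]$ is perfect for every $W\in\mathcal{W}$; and
\item\label{join:c} for every edge $xy$ of $G[U]$ and every $W\in\mathcal{W}$, at most one vertex of $W$ is adjacent to both $x$ and $y$; moreover, each vertex of $W$ adjacent to $x$ but not to $y$ is adjacent to each vertex of $W$ adjacent to $y$ but not to $x$.
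\end{enumerate}
Then $G$ is perfect.
\end{lemma}

\begin{proof}
Suppose not. By Theorem~\ref{thm:SPGT}, there is an odd hole or odd antihole, with vertex set $C$, say. By \ref{join:b}, the set $C$ meets at least two members of $\mathcal{W}$.

\sta{\label{st:antihole}The graph $\ol{G}[C]$ is an odd hole.}

We may assume that $G[C]$ is a hole. The set $C\setminus U$ is the union of two non-empty sets that are complete to each other. Since $G[C]$ has maximum degree two and contains no cycle of length three or four, $C\setminus U$ induces a path on at most three vertices. The rest of the hole is then a path in $G[U]$, which has at most two vertices by \ref{join:a}. Hence $G[C]$ is a $5$-cycle, and so is $\ol{G}[C]$. This proves \eqref{st:antihole}.

\sta{\label{st:two}We have $C\cap U=\{x,y\}$ for some edge $xy$ of $G$.}

In $\ol{G}$, the members of $\mathcal{W}$ are pairwise anticomplete, so $\ol{G}[C\setminus U]$ is disconnected. Therefore $C\cap U$ contains two vertices $x,y$ that are not consecutive on the hole $\ol{G}[C]$; that is, $xy\in E(G)$. By \ref{join:a}, every other vertex of $U$ is adjacent in $\ol{G}$ to both $x$ and $y$. Since $|C|\geq 5$, at most one such vertex belongs to $C$. If there is one, then $C\cap U$ consists of three consecutive vertices of the hole, and $\ol{G}[C\setminus U]$ is connected, a contradiction. This proves \eqref{st:two}.
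\medskip

By \eqref{st:antihole} and \eqref{st:two}, the hole $\ol{G}[C]$ is the union of two paths between $x$ and $y$, each of length at least two. One of them, say $x\dd u_1\dd\cdots\dd u_r\dd y$, has odd length, so $r$ is even and $r\geq 2$. Its interior is connected in $\ol{G}$ and disjoint from $U$, and so it lies in a single $W\in\mathcal{W}$.

In $G$, the vertices $u_2,\ldots,u_{r-1}$ are adjacent to both $x$ and $y$. Thus $r=2$, by the first part of \ref{join:c}. Now in $G$, the vertex $u_1$ is adjacent to $y$ but not to $x$, the vertex $u_2$ is adjacent to $x$ but not to $y$, and $u_1,u_2$ are non-adjacent. This contradicts the second part of \ref{join:c}, and Lemma~\ref{lem:join} follows.
\end{proof}

The next lemma is the main step towards Theorem~\ref{thm:gap}.

\begin{lemma}\label{lem:reduction}
There is a polynomial-time algorithm that, given an instance of partitioned subgraph isomorphism with graphs $K$ and $\Gamma$, constructs a sandwich instance such that:
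\begin{enumerate}[{\rm (a)}]
\item\label{red:a} if there is a solution, then some perfect sandwich uses exactly $2|E(K)|+|V(K)|$ optional edges; and
\item\label{red:b} if there is no solution, then every sandwich has an odd hole.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $g=cd\in E(K)$, let $E_g$ be the set of edges of $\Gamma$ between $V_c$ and $V_d$. We may delete all edges of $\Gamma$ that belong to no $E_g$. We may also assume that every $E_g$ is non-empty; otherwise there is no solution, and we output $G_1=G_2=C_5$.

The vertex set of the instance consists of a set $U$, a set $W_g$ for each $g\in E(K)$, and a set $W_c$ for each $c\in V(K)$, all pairwise disjoint. Let $\mathcal{W}$ be the family of all the sets $W_g$ and $W_c$.
\begin{itemize}
\item Let $U=\{x_e,y_e:e\in E(\Gamma)\}$. Each pair $x_ey_e$ is optional; this is the \emph{marker} of $e$.
\item Let $g\in E(K)$, and write $E_g=\{e_1,\ldots,e_m\}$. The set $W_g$ consists of vertices $b_0,\ldots,b_m$, $z_1,\ldots,z_m$, $s$ and $s'$, where we suppress the dependence on $g$. The edges of the cycle
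$$D_g=b_0\dd x_{e_1}\dd z_1\dd y_{e_1}\dd b_1\dd x_{e_2}\dd z_2\dd y_{e_2}\dd b_2\dd\cdots\dd b_m\dd s\dd s'\dd b_0,$$
which has length $4m+3$, are forced. The pairs $b_{j-1}b_j$ for $1\leq j\leq m$ are optional.
\item Let $c\in V(K)$. The set $W_c$ consists of a vertex $h_c$ and two vertices $a_v,a'_v$ for each $v\in V_c$. The pairs $a_va'_v$ and $a'_ua'_v$, for distinct $u,v\in V_c$, are forced. The pairs $h_ca_v$ are optional. For each edge $e$ of $\Gamma$ with an end $v\in V_c$, the pairs $h_cx_e$ and $a_vy_e$ are forced.
\item Every pair with ends in two different members of $\mathcal{W}$ is forced.
\end{itemize}
All remaining pairs are forbidden.

We first prove \ref{red:b}. Let $G$ be a sandwich with no odd hole; we will find a solution.

\sta{\label{st:select}For every $g\in E(K)$, there exists $e\in E_g$ with $x_ey_e\in E(G)$.}

Suppose not. If $b_{j-1}b_j\in E(G)$ for some $j$, then
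$$b_{j-1}\dd x_{e_j}\dd z_j\dd y_{e_j}\dd b_j\dd b_{j-1}$$
is a hole of length five. Otherwise, $D_g$ has no chord in $G$, and so it is an odd hole. Both are impossible. This proves \eqref{st:select}.

\sta{\label{st:activate}If $x_ey_e\in E(G)$ and $v\in V_c$ is an end of $e$, then $h_ca_v\in E(G)$.}

Let $e\in E_g$. The vertex $s\in W_g$ is complete to $W_c$ and has no neighbor in $U$. So if $h_ca_v\notin E(G)$, then
$$h_c\dd x_e\dd y_e\dd a_v\dd s\dd h_c$$
is a hole of length five. This proves \eqref{st:activate}.

\sta{\label{st:unique}For every $c\in V(K)$, there is at most one $v\in V_c$ with $h_ca_v\in E(G)$.}

If there are two, say $u$ and $v$, then
$$h_c\dd a_u\dd a'_u\dd a'_v\dd a_v\dd h_c$$
is a hole of length five. This proves \eqref{st:unique}.
\medskip

Since $K$ has no isolated vertex, \eqref{st:select}, \eqref{st:activate} and \eqref{st:unique} show that for every $c\in V(K)$ there is exactly one $v_c\in V_c$ with $h_ca_{v_c}\in E(G)$. For each $g=cd\in E(K)$, the edge given by \eqref{st:select} has ends $v_c$ and $v_d$, by \eqref{st:activate}. Hence $(v_c:c\in V(K))$ is a solution, and \ref{red:b} holds.

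For \ref{red:a}, let $(v_c:c\in V(K))$ be a solution. Call the edges $v_cv_d$ with $cd\in E(K)$ \emph{chosen}. Let $G$ consist of the forced edges and the following optional edges:
\begin{itemize}
\item for each $g\in E(K)$, the pairs $x_{e_j}y_{e_j}$ and $b_{j-1}b_j$, where $e_j$ is the chosen edge in $E_g$; and
\item for each $c\in V(K)$, the pair $h_ca_{v_c}$.
\end{itemize}
This uses $2|E(K)|+|V(K)|$ optional edges. We show that $G$ is perfect by checking the assumptions of Lemma~\ref{lem:join}. The edges of $G[U]$ are the markers of the chosen edges, so Lemma~\ref{lem:join}\ref{join:a} holds.

\sta{\label{st:pieces}The graph $G[U\cup W]$ is perfect for every $W\in\mathcal{W}$.}

First let $W=W_g$, and let $e_j$ be the chosen edge in $E_g$. One component of $G[U\cup W]$ is $D_g$ with the two chords $x_{e_j}y_{e_j}$ and $b_{j-1}b_j$; every other component has at most two vertices. Deleting $z_j$ from the first component leaves a cycle of length $4m+2$ with one chord, whose ends are at distance three along the cycle. This graph is bipartite. We recover $z_j$ by gluing a triangle along the edge $x_{e_j}y_{e_j}$. So $G[U\cup W]$ is perfect by Lemma~\ref{lem:classical}.

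Now let $W=W_c$. The graph $G[W]$ arises from a complete graph by repeatedly adding leaves, so it is perfect. The sets $\{x_e,y_e\}$ are pairwise anticomplete, and we add them one at a time.
\begin{itemize}
\item If $e$ has no end in $V_c$, then $\{x_e,y_e\}$ is anticomplete to $W$.
\item If $e$ has an end in $V_c$ and is not chosen, then $x_e$ and $y_e$ are leaves of $G[U\cup W]$.
\item If $e$ has an end in $V_c$ and is chosen, then that end is $v_c$, and we glue the $4$-cycle $h_c\dd x_e\dd y_e\dd a_{v_c}\dd h_c$ along the edge $h_ca_{v_c}$.
\end{itemize}
Each step preserves perfection by Lemma~\ref{lem:classical}\ref{cl:c}. This proves \eqref{st:pieces}.

\sta{\label{st:edges}The assumption in Lemma~\ref{lem:join}\ref{join:c} holds.}

Let $e=e_j$ be the chosen edge in $E_g$, where $g=cd$. In $W_g$, the neighbors of $x_e$ are $b_{j-1}$ and $z_j$, and those of $y_e$ are $z_j$ and $b_j$; also $b_{j-1}b_j\in E(G)$. In $W_c$, the only neighbor of $x_e$ is $h_c$, and the only neighbor of $y_e$ is $a_{v_c}$; also $h_ca_{v_c}\in E(G)$. The same applies to $W_d$. In all other members of $\mathcal{W}$, neither $x_e$ nor $y_e$ has a neighbor. This proves \eqref{st:edges}.
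\medskip

By \eqref{st:pieces}, \eqref{st:edges} and Lemma~\ref{lem:join}, the graph $G$ is perfect. Lemma~\ref{lem:reduction} follows.
\end{proof}

Combining this construction with locks finishes the proof.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Take an instance of partitioned subgraph isomorphism. We may assume that $K$ has an edge, and that $\Gamma$ has an edge between $V_c$ and $V_d$ for every $cd\in E(K)$, since the other instances are trivial. Let $(G_1,G_2)$ be the sandwich instance constructed in Lemma~\ref{lem:reduction}, let $V$ be its vertex set, and let $\nu=|V|$. Put
$$k=2|E(K)|+|V(K)|,\qquad \lambda=\lceil 3/\varepsilon\rceil,\qquad \ell=\nu^{\lambda}.$$
Then $2|E(K)|\leq k\leq 4|E(K)|$. Also $k\leq \nu$, because each of the sets $W_g$ and $W_c$ has at least two vertices.

Let $G^*$ be given by Lemma~\ref{lem:locks}, and let $n=|V(G^*)|$. Since $\varepsilon$ is fixed, $G^*$ is constructed in polynomial time. Some pair in $V$ is not optional, so
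$$\nu^{\lambda}=\ell\leq n\leq 2\ell\nu^2\leq\nu^{\lambda+3}.$$
As $\lambda\varepsilon\geq 3$, it follows that
$$k\leq\nu\leq n^{\varepsilon}\qquad\text{and}\qquad n^{1-\varepsilon}\leq\nu^{(\lambda+3)(1-\varepsilon)}\leq\ell.$$

If there is a solution, then by Lemmas~\ref{lem:reduction}\ref{red:a} and \ref{lem:locks}\ref{lock:a}, the graph $G^*$ can be made perfect by adding $k$ edges. So $(G^*,k)$ is in case \ref{gap:a}.

\sta{\label{st:far}If there is no solution, then every graph $G'$ obtained from $G^*$ by flipping at most $\ell$ pairs has an odd hole.}

If no non-optional pair in $V$ is flipped, then $G'[V]$ is a sandwich, which has an odd hole by Lemma~\ref{lem:reduction}\ref{red:b}. So assume that a non-optional pair $uv$ in $V$ is flipped, and consider the $\ell$ sets $Z\cup\{u,v\}$ from Lemma~\ref{lem:locks}\ref{lock:b}. Any two of them meet only in $\{u,v\}$. Hence each of the at most $\ell-1$ other flipped pairs lies in at most one of these sets. One of the sets therefore contains no flipped pair except $uv$, and it induces a $5$-cycle in $G'$. This proves \eqref{st:far}.
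\medskip

By \eqref{st:far}, if there is no solution, then $(G^*,k)$ is in case \ref{gap:b}. The reduction takes polynomial time and $k$ is linear in $|E(K)|$, so all three assertions of Theorem~\ref{thm:gap} follow from Theorem~\ref{thm:PSI}.
\end{proof}

\end{document}
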